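\documentclass[12pt,draftclsnofoot,onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{cite,bm,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{Layered Polar Coding and the Secrecy Capacity of Block Fading Wiretap Channels without Instantaneous CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the secrecy capacity of the block fading binary symmetric wiretap channel with long fading blocks, when the transmitter knows only the statistics of the channel state information (CSI). The fading distributions are arbitrary, and no ordering between the receiver and the eavesdropper is assumed. The capacity is an integral over superposition layers, each of which serves one interval of channel states. The upper bound rests on a monotonicity property of the output entropy as a function of the noise level. A layered hierarchical polar code meets this bound with semantic security and complexity $O(n\log n)$ in the code length $n$. This settles the two-state cases left open by Si, Koyluoglu, and Vishwanath, for which three layers suffice. The same method gives the secrecy capacity of block fading Gaussian channels, and of the two-state model built on any degraded chain of discrete memoryless channels.
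\end{abstract}

\begin{IEEEkeywords}
Block Fading, Polar Codes, Secrecy Capacity, Semantic Security, Superposition Coding.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Background}

A wiretap code \cite{Wyner,CK} turns an advantage of the legitimate receiver, Bob, over an eavesdropper, Eve, into secrecy. Under fading, the advantage may pass from one to the other between blocks, and the transmitter, Alice, may not know who holds it.

Si, Koyluoglu, and Vishwanath \cite{SKV} studied this situation for binary symmetric channels (BSCs). In each block, Bob sees BSC$(p_1)$ with probability $q_1$ and a noisier BSC$(p_2)$ otherwise. Eve has parameters $q_1^*,p_1^*,p_2^*$, with $p_i\le p_i^*$. Their hierarchical polar code achieves the weak secrecy capacity when the two channels fade simultaneously, and also when they fade independently and $p_2\le p_1^*$. For independent fading with $p_1<p_1^*<p_2<p_2^*$, their bounds leave a gap if $q_1\ge q_1^*$, and their code does not apply if $q_1<q_1^*$. They pose both cases as open problems.

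\subsection{Contributions}

We describe BSC$(p)$ by its state $s=1-2p\in[0,1]$, and write $S$ and $S^*$ for the random states of Bob and Eve. Put
\begin{equation}
w(s)=\Pr\{S\ge s\}-\Pr\{S^*\ge s\},\qquad
K(z)=\frac1{\ln2}\Big(\operatorname{artanh}z+\frac{z}{1-z^2}\Big).\label{eq:wK}
\end{equation}
The results are the following.
\begin{itemize}
\item For every joint law of $(S,S^*)$, the secrecy capacity is (Theorem~\ref{thm:main})
\begin{equation}
C^s=\int_0^1\psi(m)\,dm,\qquad \psi(m)=\max_{0\le a\le b\le1}\int_a^b w(s)K(ms)\,ds.\label{eq:main}
\end{equation}
\item The converse holds under weak secrecy. Every smaller rate is achieved with semantic security and $O(n\log n)$ encoding and decoding, without a shared key.
\item In the open case $q_1<q_1^*$ of \cite{SKV}, the capacity is an explicit maximum over two real parameters (Corollary~\ref{cor:two}). We also compute exactly how much instantaneous CSI would add.
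\item We obtain the analogue of \eqref{eq:main} for Gaussian channels (Theorem~\ref{thm:gauss}), and a single-letter formula for the two-state model over general degraded channels (Theorem~\ref{thm:dmc}).
\end{itemize}

\subsection{Related Work}

Besides \cite{SKV}, the closest work is that of Basciftci, Gungor, Koksal, and Ozguner \cite[Theorem 1]{BGKO} on Gaussian block fading without transmitter CSI. If $c(s)$ is the capacity in state $s$, their bounds in the absence of jamming are
\begin{equation}
\big[\E c(S)-\E c(S^*)\big]^+\ \le\ C^s\ \le\ \min\E\big[c(S)-c(S^*)\big]^+,\label{eq:old}
\end{equation}
where the minimum is over couplings of the two state distributions. The bounds meet when $S$ and $S^*$ are stochastically ordered; see \cite{LJ} for this argument under fast fading. The same argument already closes the gap of \cite{SKV} for $q_1\ge q_1^*$. The new capacity results here concern unordered states, for which both sides of \eqref{eq:old} can be strict.

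Gopala, Lai, and El Gamal \cite{GLE} found the capacity for long blocks when Alice knows Bob's state. Liang, Lai, Poor, and Shamai \cite{LLPS} used superposition layers without transmitter CSI under a delay constraint, so that the securely delivered layers depend on the fading. Here one fixed message must be entirely reliable and secret. Polar codes for general discrete memoryless wiretap channels are known \cite{SRR,WU,GB}. Used symbol by symbol after interleaving, they attain the fast fading capacity, which can be zero when \eqref{eq:main} is positive (Remark~\ref{rem:fast}). Used on whole blocks, they face an exponentially large alphabet and an unsolved optimization over it.

Several tools are borrowed. Polar coding both within and across blocks is from \cite{SKV14,SKV}, and multilevel polarization is from \cite{STA}. Hashing for wiretap channels appears in \cite{Hayashi,BTV}, and was combined with polar codes under fading in \cite{KE}. Our last step toward semantic security adapts the seed recycling of \cite{BTV}. The converse uses the entropy derivative of \cite{MMRU}. Its key lemma is a differential relative of Mrs.\ Gerber's lemma \cite{WZ}, modeled on the single-crossing property of the minimum mean-square error \cite{GWSV,BPPS}. Gaussian wiretap codes were studied through that error in \cite{BSPS}.

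\subsection{Organization}

Section~\ref{sec:pre} recalls two standard facts. Section~\ref{sec:main} proves \eqref{eq:main}. Section~\ref{sec:cons} evaluates it for two states and compares it with earlier bounds. Section~\ref{sec:ext} treats other channel families, and Section~\ref{sec:conc} concludes.

\section{Preliminaries on Polar Coding and Hashing}
\label{sec:pre}

Logarithms are binary, $H(p)$ is the binary entropy function, and the distance between distributions is total variation. For $N$ a power of two, $\bm G_N$ is the polar transform of \cite{Arikan}, and $\delta_N=2^{-N^{1/3}}$.

\begin{fact}[Polarization \cite{Arikan,AT,KU}]\label{f:polar}
Let $\mathcal W$ be a binary-input memoryless channel with symmetric capacity $I(\mathcal W)$. Send $U_{1:N}\bm G_N$ with $U_{1:N}$ uniform, and put $h_i=H(U_i|U_{1:i-1},Y_{1:N})$. Then $NI(\mathcal W)+o(N)$ indices have $h_i\le\delta_N$, and all but $o(N)$ of the others have $h_i\ge1-\delta_N$.
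\end{fact}

The proofs of this fact use only the one-step relations for mutual information and the Bhattacharyya parameter, and so cover continuous outputs. Given the true $U_{1:i-1}$, the successive cancellation (SC) decision on $U_i$ is wrong with probability at most $h_i$. Encoding and SC decoding cost $O(N\log N)$ operations.

\begin{fact}[Leftover hashing {\cite[Lemma 2.4]{DORS}}]\label{f:hash}
Suppose that $D$ cannot be guessed from $O$ with probability above $\gamma$. Let $h$ be a random map into $\{0,1\}^\kappa$, independent of $(D,O)$, with $\Pr\{h(x)=h(x')\}\le2^{-\kappa}$ for $x\ne x'$. Then $(h(D),h,O)$ is within distance $\frac12\sqrt{2^\kappa\gamma}$ of the triple in which $h(D)$ is replaced by an independent uniform string.
\end{fact}

We use $h(x,y)=x\oplus\Theta y$, where $\Theta$ is a uniform binary Toeplitz matrix \cite{Hayashi}. The collision condition holds because $\Theta y$ is uniform for $y\neq0$. The product $\Theta y$ is a convolution and can be computed by the fast Fourier transform.

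\section{Layered Polar Coding for Arbitrary Fading}
\label{sec:main}

\subsection{Problem setup}

Alice encodes a message $M$, using private randomness, into $B$ blocks of $N$ symbols from $\{\pm1\}$. In block $k$, Bob and Eve observe the input through memoryless BSCs with states $S_k$ and $S_k^*$. The pairs $(S_k,S_k^*)$ are independent copies of $(S,S^*)$, and Alice knows only their law. Each receiver knows its own states. Revealing the other receiver's states as well would change nothing.

As in \cite{SKV}, a rate is achievable if it is attained by codes with $N,B\to\infty$ such that, for uniform $M$, Bob's error probability vanishes and Eve's output satisfies
\begin{equation}
\frac1{NB}I(M;Z_{1:NB}|S^*_{1:B})\to0.\label{eq:weak}
\end{equation}
The supremum of achievable rates is $C^s$.

Our codes satisfy more. We call a rate \emph{efficiently achievable} if the codes, of total length $n$, have the following two properties.
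\begin{itemize}
\item The maximal error probability, and the largest distance between the laws of Eve's view under two messages, decay faster than every power of $1/n$.
\item Encoding and decoding take $O(n\log n)$ arithmetic operations. The constant may depend on the rate, and the one-time design of the code is not counted.
\end{itemize}
The first property is semantic security \cite{BTV}. By the usual continuity bound for entropy, it makes the unnormalized leakage vanish for every message distribution.

The capacity of the BSC in state $z$, and the kernel in \eqref{eq:wK}, have the expansions
\[
c(z)=1-H\Big(\frac{1-z}2\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)},\qquad
K(z)=\frac1{\ln2}\sum_{j\ge1}\frac{2j}{2j-1}z^{2j-1}.
\]
Thus $K(ms)=\partial_m\partial_s\,c(ms)$, and $K(ms)$ has integral one over the unit square. Since the coefficients are positive, $\log K(e^t)$ is strictly convex for $t<0$. Consequently,
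\begin{equation}
z\mapsto \frac{K(x'z)}{K(xz)}\ \text{ is strictly increasing on $(0,1)$ whenever } 0<x<x'\le1.\label{eq:ratio}
\end{equation}

\subsection{Upper bound on the secrecy capacity}

Bold letters denote one block, and $\bm Y_s$ is the output for input $\bm X$ in state $s$. Define
\[
C_N=\frac1N\sup_{V,\bm X}\big[I(V;\bm Y|S)-I(V;\bm Z|S^*)\big],
\]
where $V$ is finite and $(V,\bm X)$ is independent of the states and the noise. The reduction to one block is the standard argument of \cite{CK}.

\begin{lemma}\label{lem:block}
A code of rate $R$ and average error probability $P_e$ satisfies
\[
(1-P_e)NBR\le NBC_N+I(M;Z_{1:NB}|S^*_{1:B})+1.
\]
\end{lemma}

\begin{proof}
Let $\tilde Y_k$ and $\tilde Z_k$ be the views of Bob and Eve in block $k$, states included. Put $\Omega_k=(\tilde Y_{1:k-1},\tilde Z_{k+1:B})$. Telescoping $I(M;\tilde Y_{1:k},\tilde Z_{k+1:B})$ over $k$ gives
\begin{equation}
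I(M;\tilde Y_{1:B})-I(M;\tilde Z_{1:B})=\sum_{k=1}^B\big[I(M;\tilde Y_k|\Omega_k)-I(M;\tilde Z_k|\Omega_k)\big].\label{eq:tele}
\end{equation}
The states and noise of block $k$ are independent of $(M,\bm X_k,\Omega_k)$. Hence, for each value of $\Omega_k$, the $k$th term is at most $NC_N$. Fano's inequality completes the proof.
\end{proof}

The next lemma restricts how the output entropy of an arbitrary input can vary with the state.

\begin{lemma}\label{lem:profile}
For every $(V,\bm X)$ there is a nondecreasing function $\beta_V:(0,1)\to[0,1]$ such that
\begin{equation}
1-\frac1NH(\bm Y_t|V)=\int_0^t\!\int_0^{\beta_V(s)}K(ms)\,dm\,ds,\qquad 0\le t\le1.\label{eq:profile}
\end{equation}
Moreover $\beta_V\ge\beta_\emptyset$, where $\beta_\emptyset$ corresponds to the same $\bm X$ and a constant $V$.
\end{lemma}

\begin{proof}
For $0<s<1$, let $g_s(x)=xc'(sx)=\int_0^xK(ms)\,dm$. This function is even and convex on $[-1,1]$, and strictly increasing on $[0,1]$. Let $\mu_{i,s}=\E[X_i|V,\bm Y_{s,-i}]$, where the subscript $-i$ deletes coordinate $i$.

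Temporarily give each coordinate its own state $s_i$. Then
\[
H(\bm Y|V)=H(\bm Y_{-i}|V)+1-\E\,c\big(s_i\,\E[X_i|V,\bm Y_{-i}]\big),
\]
and $s_i$ enters the right side only where it is displayed. Summing the partial derivatives at $s_1=\dots=s_N=s$ gives
\begin{equation}
-\frac1N\frac{d}{ds}H(\bm Y_s|V)=\frac1N\sum_{i=1}^N\E\,g_s(\mu_{i,s}).\label{eq:gexit}
\end{equation}
Define $\beta_V(s)\in[0,1]$ by equating \eqref{eq:gexit} to $g_s(\beta_V(s))$. The entropy is continuous on $[0,1]$ and equals $N$ at $s=0$, so \eqref{eq:profile} follows. Dropping $V$ replaces $\mu_{i,s}$ by a conditional expectation of itself. Jensen's inequality therefore gives $\beta_\emptyset\le\beta_V$.

Now let $s<s'$, and generate $\bm Y_s$ by adding noise to $\bm Y_{s'}$. Then $\mu_{i,s}$ is a conditional expectation of $\mu_{i,s'}$. The function $\Phi=g_{s'}\circ g_s^{-1}$ is convex on $[0,g_s(1)]$, because its derivative at $g_s(x)$ is $K(s'x)/K(sx)$, which increases by \eqref{eq:ratio}. Hence
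\begin{align*}
g_{s'}(\beta_V(s'))&=\frac1N\sum_i\E\,g_{s'}(\mu_{i,s'})
\overset{(a)}{\ge}\frac1N\sum_i\E\,g_{s'}(\mu_{i,s})\\
&=\frac1N\sum_i\E\,\Phi\big(g_s(\mu_{i,s})\big)
\overset{(b)}{\ge}\Phi\big(g_s(\beta_V(s))\big)=g_{s'}(\beta_V(s)),
\end{align*}
where (a) uses the convexity of $g_{s'}$, and (b) that of $\Phi$. Thus $\beta_V(s')\ge\beta_V(s)$.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $N$, we have $C_N\le\int_0^1\psi(m)\,dm$. The same bound holds for $C^s$.
\end{lemma}

\begin{proof}
Subtracting two instances of \eqref{eq:profile} gives
\[
\frac1NI(V;\bm Y_t)=\int_0^t\!\int_{\beta_\emptyset(s)}^{\beta_V(s)}K(ms)\,dm\,ds.
\]
Average over $t=S$ and over $t=S^*$, subtract, and exchange the integrals:
\[
\frac1N\big[I(V;\bm Y|S)-I(V;\bm Z|S^*)\big]
=\int_0^1\!\int_{\{s:\ \beta_\emptyset(s)<m\le\beta_V(s)\}}w(s)K(ms)\,ds\,dm.
\]
Both $\beta_\emptyset$ and $\beta_V$ are nondecreasing, so the inner domain is an interval. The inner integral is therefore at most $\psi(m)$. The bound on $C^s$ follows from Lemma~\ref{lem:block} and \eqref{eq:weak}.
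\end{proof}

\subsection{Intuition behind the coding scheme}

A polarized index has a threshold $\tau$: it can be decoded from its predecessors in blocks whose state is at least $\tau$. Across blocks it acts as an erasure channel \cite{SKV14}, on which Bob has the advantage $w(\tau)$.

One would like to discard every index with $w(\tau)<0$, but each way of doing so has a cost. Freezing an index helps Eve with the indices of higher threshold. Filling it with uncoded random bits stalls Bob in blocks where he could otherwise decode the indices of lower threshold. So we freeze only the top of the range and randomize only the bottom, which leaves one window $[a,b]$. Superposition lets each layer have its own window. Inside the windows, the erasure codes are designed for Bob alone, and one hash over all indices removes what Eve learns. No nesting of the two receivers' information sets is needed, which removes the obstruction met in \cite{SKV}.

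\subsection{The layered coding scheme}

We give the scheme in a generality that also serves Section~\ref{sec:ext}. Let the state set $\mathcal S\subset[0,\infty)$ be finite or a closed interval. Let $\{\mathcal W_s\}_{s\in\mathcal S}$ be discrete or Gaussian memoryless channels, with $\mathcal W_s$ degraded with respect to $\mathcal W_{s'}$ for $s<s'$.

\begin{theorem}\label{thm:scheme}
Let $X=f(T_1,\dots,T_L)$, where the layers $T_\ell$ are independent and uniform on $\{0,1\}^d$. Suppose that $I_\ell(s)=I(T_\ell;Y_s|T_{1:\ell-1})$ is continuous in $s$. Let $a_\ell\le b_\ell$ be points of $\mathcal S$ with $a_1\le\dots\le a_L$ and $b_1\le\dots\le b_L$. Put
\[
J(s)=\sum_{\ell=1}^L\Big[I_\ell\big(\min\{\max\{s,a_\ell\},b_\ell\}\big)-I_\ell(a_\ell)\Big].
\]
Then every rate below $R_0=\E J(S)-\E J(S^*)$ is efficiently achievable.
\end{theorem}

\begin{proof}
Assume $R_0>0$ and fix $0<\epsilon<R_0/5$. Let $N,B\to\infty$ through powers of two with
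\begin{equation}
\log B\le N^{1/4},\qquad\log N\le B^{1/4};\label{eq:scale}
\end{equation}
for instance, $N=B$.

The function $J$ is continuous and nondecreasing. It vanishes up to $a_1$ and is constant from $b_L$ on. Choose a finite grid $\mathcal G\subset\mathcal S\cap[a_1,b_L]$ containing all $a_\ell$ and $b_\ell$. If $\mathcal S$ is finite, take all of $\mathcal S\cap[a_1,b_L]$. Otherwise, make the grid so fine that $J$ grows by at most $\epsilon$ between neighbors. Let $\bar s$ be the least grid point that is at least $\min\{s,b_L\}$.

\textbf{Index Sets:}

In one block, generate each of the $Ld$ bit levels by applying $\bm G_N$ to $N$ uniform bits, and then apply $f$ at each position. List the uniform bits as $U_1,\dots,U_{LdN}$, by layer, then by bit level, then in SC order. Put $h_j(s)=H(U_j|U_{1:j-1},\bm Y_s)$. By degradedness, $h_j$ is nonincreasing.

Let $\mathcal N$ consist of the indices with $\delta_N<h_j(t)<1-\delta_N$ for some $t\in\mathcal G$. For $j\notin\mathcal N$, let $\tau_j$ be the least $t\in\mathcal G$ with $h_j(t)\le\delta_N$, or $\infty$ if there is none. An index $j\notin\mathcal N$ of layer $\ell$ is placed in
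\[
\mathcal R\ \text{ if }\tau_j\le a_\ell,\qquad
\mathcal M\ \text{ if }a_\ell<\tau_j\le b_\ell,\qquad
\mathcal F\ \text{ if }\tau_j>b_\ell.
\]

Apply Fact~\ref{f:polar} to each bit level and each grid point, treating the earlier levels as part of the output. It gives $|\mathcal N|=o(N)$. By the chain rule, it also shows that for $t\in\mathcal G$, layer $\ell$ has $NI_\ell(t)+o(N)$ indices with $\tau_j\le t$. So the count $\sigma(s)=|\{j\in\mathcal M:\tau_j\le s\}|$ equals $NJ(s)+o(N)$ on the grid. Uniformly in $s\in\mathcal S$, it follows that
\begin{equation}
\sigma(s)\ge N[J(s)-\epsilon]-o(N),\qquad \sigma(\bar s)\le N[J(s)+\epsilon]+o(N).\label{eq:count}
\end{equation}

For $j\in\mathcal M$, polarize the binary erasure channel with erasure probability $\Pr\{S<\tau_j\}$ at length $B$. Let $\mathcal A_j$ be its set of indices with conditional entropy at most $\delta_B$. Only finitely many erasure probabilities occur, so $|\mathcal A_j|=B\Pr\{S\ge\tau_j\}+o(B)$ uniformly in $j$.

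\textbf{Encoder:}

The encoder fills an array $U_j^{(k)}$, with one row for each block $k$, from a data string $D$ of length
\begin{equation}
|D|=\sum_{j\in\mathcal M}|\mathcal A_j|=B\,\E\sigma(S)+o(NB)\ge NB[\E J(S)-\epsilon]-o(NB).\label{eq:D}
\end{equation}
The message has $\kappa=\lfloor NB(R_0-5\epsilon)\rfloor$ bits, which is less than $|D|$ for large $N,B$.
\begin{itemize}
\item Phase I (Precoding): Draw $|D|-\kappa$ private uniform bits $Q$, and set $D=(M\oplus\Theta Q,\,Q)$. Thus $M$ is the Toeplitz hash of $D$.
\item Phase II (Coding across blocks): Distribute $D$ over the sets $\mathcal A_j$, $j\in\mathcal M$, and put frozen values on their complements. Multiply each resulting vector by $\bm G_B$ to obtain column $j$. Fill the columns in $\mathcal R$ with private uniform bits, and those in $\mathcal F\cup\mathcal N$ with frozen values.
\item Phase III (Coding within blocks): Map each row to $N$ channel inputs through $\bm G_N$ and $f$, as above.
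\end{itemize}

Let $F$ be the frozen values in the columns of $\mathcal F$. Let $\Gamma$ be all the other frozen values, so that
\begin{equation}
|\Gamma|=B|\mathcal N|+B|\mathcal M|-|D|.\label{eq:Gamma}
\end{equation}
For now, take $M,F,\Gamma,\Theta$ independent and uniform, with $(F,\Gamma,\Theta)$ public. The whole array is then uniform and independent of $\Theta$.

\textbf{Decoder for the Main Channel:}

Call block $k$ \emph{active} in layer $\ell$ if $S_k\ge a_\ell$. Since the $a_\ell$ are nondecreasing, such a block is active in all earlier layers. Bob processes the columns in order. At column $j$ he obtains $U_j^{(k)}$ in every active block, as follows.
\begin{itemize}
\item If $j\in\mathcal F\cup\mathcal N$, the column is known.
\item If $j\in\mathcal R$, he makes an SC decision in each active block. There $S_k\ge a_\ell\ge\tau_j$.
\item If $j\in\mathcal M$, he makes an SC decision in each block with $S_k\ge\tau_j$; all of these are active. He marks the other entries as erased, runs the erasure decoder, and re-encodes to obtain the entire column.
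\end{itemize}
By induction, each SC decision has all earlier entries of its row available. At the end, Bob has $D$ and hashes it to obtain $M$.

\textbf{Reliability:}

Consider the first wrong decision. Given the true past, each decision within a block errs with probability at most $h_j(\tau_j)\le\delta_N$. The erasures in column $j$ are independent and have the design probability, so each decision across blocks errs with probability at most $\delta_B$. The union bound gives
\begin{equation}
P_e\le LdNB(\delta_N+\delta_B).\label{eq:Pe}
\end{equation}

\textbf{Security:}

Consider one block in which Eve has state $s$, and put $\mathcal E(s)=\{j\in\mathcal M:\tau_j>\bar s\}$. We claim that
\begin{equation}
H\big(U_{\mathcal E(s)}\,\big|\,\bm Y_s,U_{\mathcal F}\big)\ge|\mathcal E(s)|-LdN\delta_N.\label{eq:hidden}
\end{equation}
If $s>b_L$, the set is empty. Otherwise $s\le\bar s$. Let $\mathcal P$ contain all indices of the layers with $b_\ell<\bar s$. Since the $b_\ell$ are nondecreasing, $\mathcal P$ is an initial segment of the indices. Let $\mathcal H=\{j\notin\mathcal P\cup\mathcal N:\tau_j>\bar s\}$. Each $j\in\mathcal H$ has $h_j(s)\ge h_j(\bar s)\ge1-\delta_N$, so the chain rule gives
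\[
H(U_{\mathcal H}|\bm Y_s,U_{\mathcal P})\ge\sum_{j\in\mathcal H}h_j(s)\ge|\mathcal H|-LdN\delta_N.
\]
An index of $\mathcal E(s)$ in layer $\ell$ has $b_\ell\ge\tau_j>\bar s$, so $\mathcal E(s)\subset\mathcal H$. Therefore
\[
H\big(U_{\mathcal E(s)}\,\big|\,\bm Y_s,U_{\mathcal P},U_{\mathcal H\setminus\mathcal E(s)}\big)\ge|\mathcal E(s)|-LdN\delta_N.
\]
An index of $\mathcal F\setminus\mathcal P$ has $\tau_j>b_\ell\ge\bar s$, so $\mathcal F\subset\mathcal P\cup(\mathcal H\setminus\mathcal E(s))$. This proves \eqref{eq:hidden}.

By Hoeffding's inequality, $B^{-1}\sum_kJ(S_k^*)\le\E J(S^*)+\epsilon$ except with probability $e^{-\Omega(B)}$. Fix a sequence of Eve's states satisfying this bound. Let $\Xi$ collect the entries $U_j^{(k)}$ with $j\in\mathcal E(S_k^*)$. Its length is $B|\mathcal M|-\sum_k\sigma(\bar S_k^*)$. For large $N,B$, equations \eqref{eq:count}--\eqref{eq:Gamma} give
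\begin{equation}
|\Xi|-|\Gamma|\ge NB(R_0-4\epsilon).\label{eq:budget}
\end{equation}

Put $O=(Z_{1:NB},F)$. The blocks are independent, so \eqref{eq:hidden} gives $H(\Xi|O)\ge|\Xi|-LdNB\delta_N$. By Pinsker's inequality, the law of $(\Xi,O)$ is within $\eta=\sqrt{LdNB\delta_N}$ of an ideal law, under which $\Xi$ is uniform and independent of $O$.

The string $\Xi$ is a function of $(D,\Gamma)$. Extend the ideal law to $(D,\Gamma)$ by using the true conditional law given $(\Xi,O)$; where that is undefined, choose any value consistent with $\Xi$. The distance remains at most $\eta$. Under the ideal law, suppose that $D$ can be guessed from $(O,\Gamma)$ with probability $\gamma$. Guessing $\Gamma$ uniformly, then guessing $D$, and then computing $\Xi$ recovers $\Xi$ from $O$ with probability at least $2^{-|\Gamma|}\gamma$. Hence $\gamma\le2^{|\Gamma|-|\Xi|}$.

Apply Fact~\ref{f:hash} with \eqref{eq:budget}, return to the true law at a cost of $2\eta$, and average over the states. Write $\tilde Z=(Z_{1:NB},S^*_{1:B})$ for Eve's view. We find that the joint law of $M$ and $(\tilde Z,F,\Gamma,\Theta)$ is within
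\begin{equation}
2\eta+2^{-\epsilon NB/2}+e^{-\Omega(B)}\label{eq:leak}
\end{equation}
of the product of its two marginals.

\textbf{Semantic Security and Achievable Rate:}

Let $\zeta$ be the sum of the bounds \eqref{eq:Pe} and \eqref{eq:leak}. By \eqref{eq:scale}, it decays faster than every power of $1/(NB)$. By Markov's inequality, all but a fraction $\sqrt\zeta$ of the choices of $(F,\Gamma,\Theta)$ give a code with
\[
P_e\le\sqrt\zeta,\qquad \E_M\big\|P_{\tilde Z|M}-P_{\tilde Z}\big\|_{\rm TV}\le\sqrt\zeta
\]
for uniform $M$. Fix one such choice as part of the code.

Use this code $\nu+1$ times, with $\nu$ a constant. To convey arbitrary messages $m_1,\dots,m_\nu$, Alice draws a uniform $M_0$ and sends $M_0,\,m_1\oplus M_0,\dots,m_\nu\oplus M_0$. Each of these strings is uniform, so the error probability is at most $(\nu+1)\sqrt\zeta$. Given $M_0$, Eve's $\nu+1$ views are independent. Subadditivity of the distance over products, followed by averaging over $M_0$, puts their joint law within $(\nu+1)\sqrt\zeta$ of $P_{\tilde Z}^{\otimes(\nu+1)}$. Both bounds hold for every choice of the messages.

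The rate tends to $\frac{\nu}{\nu+1}(R_0-5\epsilon)$, which can be made arbitrarily close to $R_0$. Each use of the code involves $O(B)$ polar codes of length $N$, $O(N)$ polar codes of length $B$, and one Toeplitz product. The cost is $O(NB\log(NB))$.
\end{proof}

\subsection{Meeting the upper bound}

Theorem~\ref{thm:scheme} requires windows that move to the right from one layer to the next. The maximizers in \eqref{eq:main} can be chosen to do so.

\begin{lemma}\label{lem:window}
On a compact interval, let $\varphi$ be integrable, and let $r$ be continuous, nonnegative, and nondecreasing. If $[a,b]$ maximizes $\int_a^b\varphi$ over subintervals, then some maximizer $[a',b']$ of $\int_{a'}^{b'}\varphi r$ has $a'\ge a$ and $b'\ge b$.
\end{lemma}

\begin{proof}
Let $A=\int_a^b\varphi\ge0$. By maximality, $\int_\xi^a\varphi\le0$ for $\xi\le a$, and $\int_\xi^b\varphi\ge0$ for $a\le\xi\le b$. We use the second mean value theorem: $\int_x^y\varphi r=r(y)\int_\xi^y\varphi$ for some $\xi\in[x,y]$. Take any maximizer $[a',b']$.

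Suppose that $b'\le a$. Then $\int_{a'}^{b'}\varphi r\le r(b')A\le r(a)A$. The mean value theorem applied to $r-r(a)$ on $[a,b]$ gives $\int_a^b\varphi r\ge r(a)A$. So $[a,b]$ is itself a maximizer.

Suppose that $b'>a$. If $a'<a$, then $\int_{a'}^a\varphi r\le0$, and we may replace $a'$ by $a$. If $b'<b$, then $\int_{b'}^b\varphi r\ge0$, and we may replace $b'$ by $b$.
\end{proof}

\begin{theorem}\label{thm:main}
For every law of $(S,S^*)$ on $[0,1]^2$, the secrecy capacity of the block fading binary symmetric wiretap channel is
\[
C^s=\int_0^1\ \max_{0\le a\le b\le1}\int_a^bw(s)K(ms)\,ds\ dm.
\]
Every smaller rate is efficiently achievable.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} is the converse. For achievability, fix $0<\theta<1$ and $L\ge2$. Put $m_\ell=\theta\ell/(L-1)$ for $0\le\ell<L$, and $m_L=1$. By \eqref{eq:ratio} and Lemma~\ref{lem:window}, we can successively choose windows $[a_\ell,b_\ell]$ attaining $\psi(m_\ell)$, $1\le\ell<L$, with nondecreasing endpoints. Set $a_L=b_L=1$.

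Let $X=\chi_1\cdots\chi_L$, where the $\chi_\ell$ are independent signs with $\E\chi_\ell=m_{\ell-1}/m_\ell$. Suppose first that their probabilities are dyadic, so that $\chi_\ell$ is a function of a uniform string $T_\ell$. Then $\E[X|T_{1:\ell}]=\pm m_\ell$, and hence
\[
I_\ell(s)=c(m_\ell s)-c(m_{\ell-1}s).
\]
Theorem~\ref{thm:scheme} achieves every rate below
\begin{equation}
\sum_{\ell<L}\int_{a_\ell}^{b_\ell}w(s)I_\ell'(s)\,ds
=\sum_{\ell<L}\int_{m_{\ell-1}}^{m_\ell}\!\int_{a_\ell}^{b_\ell}w(s)K(ms)\,ds\,dm.\label{eq:riemann}
\end{equation}
In general, approximate the probabilities by dyadic ones and keep the windows. The functions $I_\ell$ converge uniformly, so the same conclusion holds.

Since $K(ms)$ is uniformly continuous on $[0,\theta]\times[0,1]$, the sum \eqref{eq:riemann} tends to $\int_0^\theta\psi$ as $L\to\infty$. Finally, let $\theta\to1$.
\end{proof}

\begin{remark}
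Independent inputs show that $NC_N$ is superadditive, so $C_N\to\sup_NC_N$. By Lemmas~\ref{lem:block} and~\ref{lem:upper} and Theorem~\ref{thm:main}, this limit is $C^s$. Thus the Csisz\'ar--K\"orner expression for a fixed block length never exceeds \eqref{eq:main} and converges to it.
\end{remark}

\section{The Two-State Model and Earlier Bounds}
\label{sec:cons}

Consider the model of \cite{SKV}. Write $s_i=1-2p_i$, $s_i^*=1-2p_i^*$, $q_2=1-q_1$, and $q_2^*=1-q_1^*$.

\subsection{The scenario of $p_2\le p_1^*$ or $q_1\ge q_1^*$}

Here $w\ge0$, so the window $[0,1]$ is optimal for every $m$. Since $\int_0^1K(ms)\,dm=c'(s)$, Theorem~\ref{thm:main} gives
\[
C^s=q_1^*H(p_1^*)+q_2^*H(p_2^*)-q_1H(p_1)-q_2H(p_2).
\]
This covers all capacity theorems of \cite{SKV}, now with semantic security; simultaneous fading has $q_1=q_1^*$. For $p_1^*<p_2$ and $q_1\ge q_1^*$, it equals their lower bound. Their gap $q_1^*q_2[H(p_2)-H(p_1^*)]$ for independent fading is therefore exactly the value of instantaneous CSI.

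\subsection{The scenario of $p_1<p_1^*<p_2<p_2^*$ and $q_1<q_1^*$}

Define
\begin{align*}
G_1(m)&=q_2^*\,[c(ms_2)-c(ms_2^*)],\\
G_2(m)&=(q_1^*-q_1)\,[c(ms_1^*)-c(ms_2)],\\
G_3(m)&=q_1\,[c(ms_1)-c(ms_1^*)].
\end{align*}

\begin{corollary}\label{cor:two}
If $p_1<p_1^*<p_2<p_2^*\le\frac12$ and $0<q_1<q_1^*<1$, then
\begin{align}
C^s&=G_1(1)+G_3(1)-\int_0^1\min_iG_i'(m)\,dm\label{eq:two1}\\
&=\max_{0\le u\le v\le1}\big\{G_1(v)-G_2(v)+G_2(u)+G_3(1)-G_3(u)\big\}.\label{eq:two2}
\end{align}
For fixed crossover probabilities, each pair $0<u<v<1$ is the unique maximizer for some $q_1<q_1^*$.
\end{corollary}

\begin{proof}
The function $w$ equals $q_2^*$, $-(q_1^*-q_1)$, and $q_1$ on the successive intervals $(s_2^*,s_2]$, $(s_2,s_1^*]$, and $(s_1^*,s_1]$. It vanishes elsewhere. An optimal window is therefore the first interval, all three, or the last, and
\[
\psi=\max\{G_1',\ G_1'-G_2'+G_3',\ G_3'\}=G_1'+G_3'-\min_iG_i'.
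\]
This proves \eqref{eq:two1}.

By \eqref{eq:ratio}, $K(m's')K(ms)>K(ms')K(m's)$ for $m<m'$ and $s<s'$ in $(0,1)$. Integrating over $s$ and $s'$ shows that $G_2'/G_1'$ and $G_3'/G_2'$ are strictly increasing. As $m$ grows, the minimum is thus $G_3'$, then $G_2'$, then $G_1'$, where some stages may be absent. The expression in \eqref{eq:two2} is the rate obtained by switching windows at $u$ and $v$, so its maximum is $\int_0^1\psi$.

Finally, $(q_2^*,\,q_1^*-q_1,\,q_1)$ can be any three positive numbers with sum one. Choose them so that $G_3'(u)=G_2'(u)$ and $G_2'(v)=G_1'(v)$. By strict monotonicity, the switches must then occur at $u$ and $v$.
\end{proof}

Three layers achieve \eqref{eq:two2}. They have $(m_0,m_1,m_2,m_3)=(0,u,v,1)$ and windows $[s_2^*,s_2]$, $[s_2^*,s_1]$, $[s_1^*,s_1]$, with empty layers omitted. For independent fading, subtracting \eqref{eq:two1} from the capacity with instantaneous CSI, computed in \cite[Section IV-B]{SKV}, shows that CSI adds exactly
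\[
q_1q_2^*\,[H(p_2)-H(p_1^*)]+\int_0^1\min_iG_i'(m)\,dm>0.
\]

\subsection{On the gap to earlier bounds}

We return to arbitrary fading. The two sides of \eqref{eq:old} equal $[\int_0^1wc']^+$ and $\int_0^1w^+c'$, the minimum being attained by the quantile coupling.

\begin{corollary}
The capacity $C^s$ is positive if and only if $w(s)>0$ for some $s$. It equals the upper bound in \eqref{eq:old} if and only if there are no $t_1<t_2<t_3$ with $w(t_1)>0$, $w(t_2)<0$, and $w(t_3)>0$.
\end{corollary}

\begin{proof}
The function $w$ is left-continuous and $w(0)=0$, so any nonzero sign persists on an interval. This gives the first claim. For the second, note that $\psi(m)\le\int_0^1w^+(s)K(ms)\,ds$. Equality holds precisely when some interval contains $\{w>0\}$ and avoids $\{w<0\}$, up to null sets. That is the stated condition. Now integrate over $m$.
\end{proof}

When $0<u<v<1$ in Corollary~\ref{cor:two}, both inequalities in \eqref{eq:old} are strict.

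\begin{remark}\label{rem:fast}
Interleaving can destroy the entire capacity. Let $S^*=1/4$, and let $S=1/2$ with probability $1/6$ and $S=0$ otherwise. Then $C^s=[c(1/2)-c(1/4)]/6>0$. For $N=1$, the difference of mutual informations is $\E\varphi(\mu)-\varphi(\E\mu)$, where $\mu=\E[X|V]$ and $\varphi(x)=c(x/2)/6-c(x/4)$. On $[-1,1]$ we have $\varphi''\ln2\le\frac1{18}-\frac1{16}<0$. Hence $C_1=0$.
\end{remark}

\section{Layered Polar Coding for Other Channel Families}
\label{sec:ext}

\subsection{Gaussian channels}

Let the output in state $s\ge0$ be $\sqrt s\,X$ plus real standard Gaussian noise. Require $\E\sum_iX_i^2\le NBP$, and assume that $\E\log(1+S)$ and $\E\log(1+S^*)$ are finite. Define $w$ by \eqref{eq:wK}.

\begin{theorem}\label{thm:gauss}
The secrecy capacity of the block fading Gaussian wiretap channel is
\[
C_{\rm G}(P)=\frac1{2\ln2}\int_0^P\ \sup_{0\le a\le b<\infty}\int_a^b\frac{w(s)}{(1+us)^2}\,ds\ du.
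\]
Every smaller rate is efficiently achievable.
\end{theorem}

\begin{proof}
\textbf{Upper bound:}

Consider $(V,\bm X)$ with $\E\|\bm X\|^2=NP'$. Let $\Sigma_s$ be the conditional covariance matrix of $\bm X$ given $(V,\bm Y_s)$, and put $e_V(s)=\E\tr\Sigma_s/N\le P'$. For $s>0$, the identities of \cite{GSV} and \cite{PP} (see also \cite{GWSV,BPPS}), applied for each value of $V$, state that
\[
\frac{d}{ds}I(\bm X;\bm Y_s|V)=\frac{N e_V(s)}{2\ln2},\qquad e_V'(s)=-\frac1N\E\tr\Sigma_s^2.
\]
By Cauchy--Schwarz, $e_V'\le-e_V^2$. If $\bm X$ is a function of $V$, set $u_V=0$. Otherwise $e_V>0$, and $1/e_V(s)-s$ is nondecreasing and at least $1/P'$; let $u_V(s)$ be its reciprocal. In both cases $u_V$ is nonincreasing, and
\[
e_V(s)=\frac{u_V(s)}{1+su_V(s)}=\int_0^{u_V(s)}\frac{du}{(1+us)^2}.
\]
Conditioning reduces the error, so $u_V\le u_\emptyset\le P'$. Since $I(V;\bm Y_s)=I(\bm X;\bm Y_s)-I(\bm X;\bm Y_s|V)$,
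\[
\frac{I(V;\bm Y|S)-I(V;\bm Z|S^*)}N=\frac1{2\ln2}\int_0^{P'}\!\!\int_{\{s:\ u_V(s)<u\le u_\emptyset(s)\}}\frac{w(s)}{(1+us)^2}\,ds\,du.
\]
The inner domain is an interval, so this is at most $C_{\rm G}(P')$.

Next, $C_{\rm G}$ is nondecreasing and concave. Indeed, for $u<u'$, the ratio $r(s)=(1+us)^2/(1+u's)^2$ is decreasing and lies in $(0,1]$. The second mean value theorem, in the form $\int_a^b\varphi r=r(a)\int_a^\xi\varphi$, shows that the nonnegative supremum defining $C_{\rm G}$ is nonincreasing in $u$.

Apply the one-block bound to each term of \eqref{eq:tele}, with $P'$ the conditional power given $\Omega_k$. By Jensen's inequality the sum is at most $NBC_{\rm G}(P)$. Fano's inequality gives the converse.

\textbf{Lower bound:}

Fix $P'<P$ and $\lambda<\infty$, and put $u_\ell=P'(1-\ell/L)$. For each $\ell\ge1$, choose a window that is optimal for $u_\ell$ among subintervals of $[0,\lambda]$. The ratio $(1+u_\ell s)^2/(1+u_{\ell+1}s)^2$ increases in $s$, so Lemma~\ref{lem:window} allows nondecreasing endpoints.

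As in \cite{AB}, approximate a Gaussian input by a binomial one. Let $X$ be $\sqrt{P'/(Ld)}$ times the sum of $Ld$ uniform signs, with $d$ signs in each layer. As $d\to\infty$,
\[
I(X;Y_s|T_{1:\ell})\to\tfrac12\log(1+u_\ell s).
\]
The Gaussian capacity bounds the left side from above. The central limit theorem and lower semicontinuity of mutual information give the matching lower limit. By bounded convergence, the rate $R_0$ of Theorem~\ref{thm:scheme} tends to
\[
\frac1{2\ln2}\sum_{\ell=1}^L\int_{u_\ell}^{u_{\ell-1}}\!\int_{a_\ell}^{b_\ell}\frac{w(s)}{(1+us)^2}\,ds\,du.
\]
Let $L\to\infty$, then $\lambda\to\infty$ and $P'\to P$. Uniform continuity and monotone convergence give the limit $C_{\rm G}(P)$.

It remains to check the power. Averaged over $(F,\Gamma,\Theta)$, the code has power $P'$. So at least a fraction $1-P'/P$ of these choices meet the constraint, and for large $N,B$ one of them is also reliable and secure. The repetition step sends uniform strings and preserves the expected power.
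\end{proof}

\subsection{Two states over general degraded channels}

Let $X\to Y_3\to Y_2\to Y_1\to Y_0$ be any chain of discrete memoryless channels. In each block, Bob observes $\bm Y_3$ with probability $q_1$ and $\bm Y_1$ otherwise. Eve observes $\bm Y_2$ with probability $q_1^*$ and $\bm Y_0$ otherwise.

\begin{theorem}\label{thm:dmc}
For $q_1<q_1^*$, the secrecy capacity is
\[
\sup\big\{q_2^*I(V;Y_1|Y_0)-(q_1^*-q_1)I(V;Y_2|Y_1,U)+q_1I(X;Y_3|Y_2,U)\big\},
\]
taken over finite $U\to V\to X\to Y_3$ with $U$ a function of $V$. Every smaller rate is efficiently achievable.
\end{theorem}

\begin{proof}
The state set is $\{0,1,2,3\}$, with $w(1)=q_2^*$, $w(2)=q_1-q_1^*$, and $w(3)=q_1$. For achievability, generate $U$, then $V$, then $X$ from three layers of uniform bits, approximating the conditional probabilities by dyadic ones. Theorem~\ref{thm:scheme} with windows $[0,1]$, $[0,3]$, $[2,3]$ gives the stated rate by the chain rule.

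For the converse, we bound $C_N$ and use Lemma~\ref{lem:block}. Write $M$ for the auxiliary variable in $C_N$, and let $U_{t,i}=(Y_{t,1:i-1},Y_{t-1,i+1:N})$. Telescoping over coordinates as in \eqref{eq:tele}, and using degradedness, we get
\[
I(M;\bm Y|S)-I(M;\bm Z|S^*)=\sum_{t=1}^3w(t)\sum_{i=1}^NI(M;Y_{t,i}|Y_{t-1,i},U_{t,i}).
\]
Put $U_i=U_{2,i}$ and $V_i=(M,U_i)$. The variable $U_{t-1,i}$ is obtained from $U_{t,i}$ through independent noise. Hence the three mutual informations at coordinate $i$ satisfy the following.
\begin{itemize}
\item For $t=1$, it is at most $I(M,U_{1,i};Y_{1,i}|Y_{0,i})\le I(V_i;Y_{1,i}|Y_{0,i})$.
\item For $t=2$, it equals $I(V_i;Y_{2,i}|Y_{1,i},U_i)$.
\item For $t=3$, it is at most $I(X_i;Y_{3,i}|Y_{2,i},U_{3,i})\le I(X_i;Y_{3,i}|Y_{2,i},U_i)$.
\end{itemize}
The two inequalities carry nonnegative weights. Choose $i$ uniformly and include it in $U$ and $V$. This preserves the averages for $t=2,3$ and can only increase the one for $t=1$. So $C_N$ is at most the stated supremum.
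\end{proof}

\section{Conclusion}
\label{sec:conc}

For long, independently faded blocks, the secrecy capacity without instantaneous CSI is given by \eqref{eq:main} for binary symmetric channels and by Theorem~\ref{thm:gauss} for Gaussian channels, with no ordering assumed between the two receivers. The converse shows that no code can do better than assigning one interval of states to each infinitesimal layer. Layered hierarchical polar codes realize the best such assignment with semantic security.

Two questions are not answered here. We have not evaluated $C_N$ in general for a fixed block length. For degraded families other than the binary symmetric and Gaussian ones, Theorem~\ref{thm:scheme} gives achievable rates for any number of states, but we have proved a matching converse only in the two-state setting of Theorem~\ref{thm:dmc}.

\end{document}
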